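\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[text={6.3in,8.6in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{den}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stochastic completeness and the $p$-heat equation]{Stochastic completeness and the $p$-heat equation:\\ characterizations and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stochastic completeness; $p$-Laplacian; noncompact manifolds; comparison at infinity; uniqueness and nonuniqueness; volume growth.}

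\begin{abstract}
For the heat and filtration equations on a Riemannian manifold, uniqueness of bounded solutions for one initial datum implies uniqueness for all data, and amounts to stochastic completeness. We prove that for $\partial_t u=\Delta_p u$ this principle is false for every $p\neq2$, and we determine what replaces it. Uniqueness for one datum, or for all data vanishing at infinity in measure, is equivalent to $p$-stochastic completeness. Uniqueness for all regular data and all bounded sources is equivalent to a strictly stronger comparison principle at infinity, and to the unique solvability of $-\Delta_pu+\psi(u)=f$ for all bounded $f$. For every $p>2$, the sharp volume condition for uniqueness with arbitrary bounded data turns out to be Grigor'yan's \emph{linear} test $\int^\infty r\,dr/\log V(r)=\infty$, although $p$-stochastic completeness persists up to $V(r)=e^{r^p}$. We also extend to all complete manifolds a characterization that Bianchi, Pigola and Setti had obtained under rotational symmetry.
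\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a connected noncompact Riemannian manifold without boundary, of dimension $N\ge2$ and possibly incomplete. One calls $M$ \emph{stochastically complete} when its heat semigroup preserves constants. By classical results (see \cite{G2,PRS}), each of the following is an equivalent condition:
\begin{itemize}
\item the Laplacian satisfies the weak maximum principle at infinity;
\item the heat equation has a unique bounded solution for one bounded initial datum;
\item the heat equation has a unique bounded solution for every bounded initial datum.
\end{itemize}
The main geometric criterion is due to Grigor'yan \cite{G1}: a complete manifold is stochastically complete if the volume $V(r)$ of the balls with a fixed center satisfies
\begin{equation}\label{grig}
\int^{+\infty}\frac{r}{\log\left(e+V(r)\right)}\,dr=+\infty\,.
\end{equation}

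Grillo, Ishige, Muratori and Punzo \cite{GIMP}, continuing \cite{GIM}, discovered that the above equivalences remain true for $\partial_tu=\Delta\phi(u)$, whatever the continuous, nondecreasing and nonconstant function $\phi$. Related results have since been obtained on graphs \cite{BHSW} and for the fractional Laplacian \cite{CH}. In all these works the diffusion is driven by a linear operator.

The purpose of this paper is to find out what happens when the operator itself is nonlinear. For $1<p<+\infty$ we let $\Delta_pu:=\dv(|\nabla u|^{p-2}\nabla u)$ and study the \emph{$p$-heat equation}
\begin{equation}\label{heat}
\begin{cases}
\partial_tu=\Delta_pu&\text{in }M\times(0,T)\,,\\
u=u_0&\text{on }M\times\{0\}\,.
\end{cases}
\end{equation}

There is an established candidate for the role of stochastic completeness. The manifold is \emph{$p$-stochastically complete} if $\Delta_p$ satisfies the weak maximum principle at infinity. This means that there are no $W\in C(M)\cap W^{1,p}_\loc(M)$, $\eta\in\R$ and $c>0$ such that
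\begin{equation}\label{wmp}
\eta<\sup_MW<+\infty\qquad\text{and}\qquad\Delta_pW\ge c\quad\text{weakly in }\{W>\eta\}\,.
\end{equation}
Pigola, Rigoli and Setti \cite{PRS,PRS2} and Mari and Valtorta \cite{MV} showed that this property is equivalent to a Liouville theorem for $\Delta_pu\ge\lambda u^{p-1}$ and to the existence of Khas'minskii potentials. It holds on complete manifolds with $\log V(r)=O(r^p)$, see \cite{PRS}. However, the theory has so far been elliptic (see the discussion in \cite{MS}), and it compares a function with a \emph{constant}. Uniqueness requires comparing two \emph{solutions}, and for $p\ne2$ their difference solves an equation whose coefficients depend on their gradients. Global comparison theorems are available on $p$-parabolic manifolds \cite{HPV}. Under mere $p$-stochastic completeness, even the comparison with the minimal solution of an exterior problem is described as a challenging question by Bianchi, Pigola and Setti \cite{BPS}, who proved it on model manifolds. As for \eqref{heat}, the Euclidean theory is classical \cite{DH1,DH2,DiB}, and integrable data on manifolds are treated in \cite{Su}. We know of no characterization of the uniqueness of bounded solutions in the literature.

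We show that for every $p\neq2$ the linear notion splits into two different ones, and we characterize both. We also show that for $p>2$ the volume threshold for uniqueness with arbitrary bounded data is not $e^{r^p}$: it is exactly \eqref{grig}.

Let us describe the ideas. A solution whose gradient is close to a parallel unit vector field transmits small perturbations by \emph{linear} diffusion. Hence on a product $M_0\times\mathbb S^1$ equation \eqref{heat} can detect the ordinary stochastic incompleteness of $M_0$. For $p>2$ this yields counterexamples with volume growth just beyond \eqref{grig}. For $p<2$ we build a metric with a periodic structure in which $\Delta$ and $\Delta_p$ have different effective drifts, so that only the former leads to the region where explosion occurs. This is in the spirit of the examples of Lyons \cite{Ly} and of the pathologies of $p$-harmonic measure \cite{LMW}, although the construction is different.

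In the positive direction, the obstacle for $p>2$ is the diffusivity $|\nabla u|^{p-2}$, for which volume growth gives no pointwise bound. We replace $u$ by $u+\frac\eps2t^{2/p}u^2$. Convex changes of unknown are a familiar way of producing strict subsolutions (see e.g.\ \cite{J}). The point here is that the power $t^{2/p}$, combined with the B\'enilan--Crandall estimate \cite{BC}, creates an absorption term that dominates the diffusivity up to $t=0$. We then need a Liouville theorem that uses nothing but this domination. Its proof has the dyadic structure of \cite{G1}, but rests on a single test function, defined through its level sets.

\subsection{Statements of the main results}
We fix $p\in(1,+\infty)$ and $T\in(0,+\infty)$. Solutions are understood as in Definition \ref{def}; for bounded data, a bounded solution always exists. We begin with the parabolic meaning of $p$-stochastic completeness.

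\begin{thm}\label{t-one}
The following properties are equivalent:
\begin{enumerate}[(a)]
\item $M$ is $p$-stochastically complete;
\item Problem \eqref{heat} has exactly one bounded solution for every $u_0\in L^\infty(M)$ such that $\{|u_0|>\eps\}$ has finite volume for all $\eps>0$;
\item For some $u_0\in L^\infty(M)$, problem \eqref{heat} has only finitely many bounded solutions.
\end{enumerate}
\end{thm}

To deal with data that do not decay, we set
\[
\D:=\left\{u\in L^\infty(M)\cap W^{1,p}_\loc(M):\ \Delta_pu\in L^\infty(M)\right\}
\]
and let $\overline\D$ be its closure in $L^\infty(M)$. We call $\mathfrak H$ the class of increasing homeomorphisms of $\R$ that fix $0$. Given $\psi\in\mathfrak H$ and $f\in L^\infty(M)$, we consider
\begin{equation}\label{ell}
-\Delta_pu+\psi(u)=f\qquad\text{in }M
\end{equation}
and
\begin{equation}\label{par}
\partial_tu=\Delta_pu+f\quad\text{in }M\times(0,T)\,,\qquad u(\cdot,0)=u_0\,.
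\end{equation}

\begin{thm}\label{t-all}
Let $\psi\in\mathfrak H$. The following properties are equivalent:
\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item There are no $u,v\in\D$, $\eta<\sup_M(u-v)$ and $c>0$ such that
\begin{equation}\label{wcp}
\Delta_pu-\Delta_pv\ge c\qquad\text{in }\{u-v>\eta\}\,;
\end{equation}
\item Equation \eqref{ell} has exactly one bounded solution for every $f\in L^\infty(M)$;
\item Problem \eqref{par} has exactly one bounded solution for every $f\in L^\infty(M)$ and $u_0\in\overline\D$.
\end{enumerate}
In particular, (e) does not depend on $\psi$ and (f) does not depend on $T$.
\end{thm}

Clearly (f) implies (c), and for $p=2$ all six properties coincide. Our central result is that this happens for no other exponent.

\begin{thm}\label{t-counter}
Let either $p>2$ and $N\ge3$, or $1<p<2$ and $N\ge4$. There exist a complete, $p$-stochastically complete manifold $M$ of dimension $N$ and a Lipschitz function $u_0\in\D$ such that, for every $T>0$, problem \eqref{heat} has at least two bounded solutions. Thus (a)--(c) hold on $M$, while (d)--(f) fail.
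\end{thm}

Criteria for $p$-stochastic completeness therefore do not settle the well-posedness of \eqref{heat}. The next two theorems identify the volume condition that does. We set
\[
\sigma:=\min\{p,2\}\,.
\]

\begin{thm}\label{t-vol}
Let $M$ be complete and assume that
\begin{equation}\label{test}
\int_1^{+\infty}\left(\frac{r}{\log\left(e+V(r)\right)}\right)^{\frac1{\sigma-1}}dr=+\infty\,.
\end{equation}
Then \eqref{heat} has exactly one bounded solution for every $u_0\in L^\infty(M)$, and (d)--(f) hold. If $p<2$, then for every $u_0\in L^2_\loc(M)$ problem \eqref{heat} has at most one solution, with no restriction on its sign or growth.
\end{thm}

\begin{thm}\label{t-sharp}
Let $N\ge3$ and let $\Lambda:[1,+\infty)\to[1,+\infty)$ be any nondecreasing function with
\begin{equation}\label{conv}
\int_1^{+\infty}\left(\frac r{\Lambda(r)}\right)^{\frac1{\sigma-1}}dr<+\infty\,.
\end{equation}
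There exist a complete manifold $M$ of dimension $N$, with $V(r)\le e^{\Lambda(r)}$ for large $r$, and a Lipschitz function $u_0\in\D$ such that \eqref{heat} has at least two bounded solutions for every $T>0$. If $p>2$, then $M$ can be taken $p$-stochastically complete.
\end{thm}

\begin{oss}[Two thresholds]\rm
For $p\ge2$, condition \eqref{test} is \eqref{grig}. So, on complete manifolds with $\log V(r)=O(r^\alpha)$ and for $p>2$, decaying data determine the bounded solution as long as $\alpha\le p$, whereas for general bounded data this is guaranteed precisely when $\alpha\le2$.
\end{oss}

Finally, the method of proof of Theorem \ref{t-one} answers the question of \cite{BPS} recalled above.

\begin{thm}\label{t-ext}
Let $M$ be complete, let $\Omega\Subset M$ be a smooth domain and let $\lambda>0$. Then $M$ is $p$-stochastically complete if and only if every bounded nonnegative $u\in W^{1,p}_\loc(M\setminus\overline\Omega)\cap C(M\setminus\Omega)$ with
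\begin{equation}\label{ext}
\Delta_pu\ge\lambda u^{p-1}\qquad\text{in }M\setminus\overline\Omega
\end{equation}
is of class $W^{1,p}$ outside each neighborhood of $\overline\Omega$. In this case, if $u,v$ are two such functions, $v$ satisfies \eqref{ext} with equality and $u\le v$ on $\partial\Omega$, then $u\le v$ in $M\setminus\Omega$.
\end{thm}

In \cite{BPS} the equivalence is proved for $p=2$ and for model manifolds. It is also shown there that the minimal solution equal to $1$ on $\partial\Omega$ vanishes at infinity if the Ricci curvature is bounded below. On such manifolds, which satisfy \eqref{test}, Theorem \ref{t-ext} gives the same decay for every $u$ as in \eqref{ext}, with no symmetry assumption.

\begin{oss}[What is left open]\rm
We do not know whether (d) alone, without \eqref{test}, gives uniqueness for data in $L^\infty(M)\setminus\overline\D$, nor whether the restrictions on $N$ in Theorem \ref{t-counter} are needed.
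\end{oss}

\subsection{Notation and basic definitions}
The Riemannian measure is $\V$, and it is omitted from integrals. When $M$ is complete, $r(x)$ is the distance from a fixed point, $B_R:=\{r<R\}$ and $V(R):=\V(B_R)$; moreover $\zeta_R:=\min\{1,(2-r/R)^+\}$. We fix an exhaustion $E_k\Subset E_{k+1}$ of $M$ by smooth precompact domains. A prime on an exponent denotes its conjugate, $\mathbb T^n:=(\R/2\pi\mathbb Z)^n$, and $c,C$ are positive constants that may vary.

Let $A(\xi):=|\xi|^{p-2}\xi$. If $X=A(\xi_1)-A(\xi_2)$ and $G=|\xi_1|+|\xi_2|>0$, it is well known that
\begin{equation}\label{mono}
X\cdot(\xi_1-\xi_2)\ge c\,G^{p-2}|\xi_1-\xi_2|^2\,,\qquad|X|\le C\,G^{p-2}|\xi_1-\xi_2|\,.
\end{equation}
Since also $|X|\le CG^{p-1}$, it follows that
\begin{equation}\label{coco}
|X|^2\le C\,G^{p-2}\,X\cdot(\xi_1-\xi_2)\,,\qquad\text{and}\qquad|X|^{p'}\le C\,X\cdot(\xi_1-\xi_2)\quad\text{if }p\le2\,.
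\end{equation}

\begin{den}\label{def}
Let $\E:=C([0,T];L^2_\loc(M))\cap L^p(0,T;W^{1,p}_\loc(M))$. A subsolution to \eqref{par} is a function $u\in\E$ with $u(\cdot,0)\le u_0$ and $\partial_tu\le\dv A(\nabla u)+f$ in the sense of distributions. A subsolution to \eqref{ell} is a function $u\in W^{1,p}_\loc(M)\cap L^\infty_\loc(M)$ with $-\dv A(\nabla u)+\psi(u)\le f$ in the same sense. Supersolutions satisfy the opposite inequalities, and solutions satisfy both.
\end{den}

Bounded functions with bounded $p$-Laplacian are continuous (see e.g.\ \cite{To}). In parabolic inequalities, testing is meant as follows. Let $w\in\E$ satisfy $\partial_tw\le\dv X-g$, with $X\in L^{p'}_\loc(M\times[0,T])$ and $g\in L^1_\loc(M\times[0,T])$. Let $\Theta(\tau,x)\ge0$ be bounded, Lipschitz and zero for $x$ outside a compact set. Then $S:=\Theta(w,x)$ satisfies
\begin{equation}\label{chain}
\int_M\int_{w(x,0)}^{w(x,t)}\Theta(\tau,x)\,d\tau\le-\int_0^t\!\!\int_M\left(X\cdot\nabla S+gS\right)\qquad\forall t\in[0,T]\,.
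\end{equation}
This is obtained by mollifying in time, and for $g=0$ the boundedness of $\Theta$ is not needed.

\smallskip
Section \ref{s-aux} states the auxiliary results. Those based on local problems are proved in Section \ref{s-loc}, and the global criteria in Section \ref{s-glob}. The main theorems are proved in Section \ref{s-main}.

\section{Auxiliary existence and comparison results}\label{s-aux}

\subsection{Local problems and their limits}
Let $E$ be a smooth precompact domain, $u_0,f\in L^\infty(E)$ and $b\in W^{1,p}(E)\cap L^\infty(E)$. We use the following standard facts (see \cite{Br,DiB,Li}). Equation \eqref{ell} has a unique bounded solution in $b+W^{1,p}_0(E)$, which minimizes the associated convex energy. Problem \eqref{par} in $E\times(0,+\infty)$ with boundary values $b$ is solved by the gradient flow in $L^2(E)$ of $\int_E(\frac1p|\nabla u|^p-fu)$, restricted to $b+W_0^{1,p}(E)$. Boundary values $b+Lt$ are reduced to this case by subtracting $Lt$. For both problems, a subsolution and a supersolution that are ordered on $\partial E$ in the sense of traces are ordered in $E$, as one sees by testing with the positive part of their difference.

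\begin{lem}\label{paste}
Let $v_1$ be a continuous subsolution to \eqref{ell} in $M$ and $v_2$ a continuous subsolution in an open set $O$. If $\{v_2\ge v_1\}\subset O$ is closed in $M$, then the function equal to $\max\{v_1,v_2\}$ in $O$ and to $v_1$ elsewhere is a subsolution in $M$. The same is true for \eqref{par}, with $O\times[0,T]$ and $M\times[0,T]$ in place of $O$ and $M$.
\end{lem}

\begin{pro}\label{p-ell}
Let $\psi\in\mathfrak H$ and $f\in L^\infty(M)$.
\begin{enumerate}[(i)]
\item If $u_k\in W^{1,p}(E_k)$ and both $u_k$ and $\Delta_pu_k$ are uniformly bounded, then a subsequence converges in $W^{1,p}_\loc(M)$.
\item Equation \eqref{ell} has a bounded solution above any given bounded subsolution, in particular above any sufficiently negative constant.
\item Let $K>0$, and let $\gamma_k$ solve $\Delta_p\gamma_k=\psi(\gamma_k)$ in $E_k$ with $\gamma_k=K$ on $\partial E_k$. Then $0\le\gamma_k\le K$. If $M$ is $p$-stochastically complete, then $\gamma_k\to0$ in $W^{1,p}_\loc(M)$.
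\end{enumerate}
\end{pro}

The functions $\gamma_k$ are a simple substitute for the Khas'minskii potentials of \cite{MV}.

\begin{pro}\label{p-par}
Let $u_0,f\in L^\infty(M)$, $K\ge\|u_0\|_\infty$ and $K(t):=K+t\|f\|_\infty$. Problem \eqref{par} has solutions $\overline u_K$ and $\underline u_K$, independent of $T$ and bounded in modulus by $K(t)$, such that every subsolution $v\le K(t)$ satisfies $v\le\overline u_K$ and every supersolution $v\ge-K(t)$ satisfies $v\ge\underline u_K$. If $p>2$ and $f=0$, then
\begin{equation}\label{bc}
|\partial_t\overline u_K|\,,\ |\partial_t\underline u_K|\le\frac{4K}{(p-2)\,t}\,.
\end{equation}
\end{pro}

In particular, the bounded solution to \eqref{par} is unique if and only if every bounded subsolution lies below every bounded supersolution.

\subsection{Global criteria}
The first criterion is the Liouville theorem behind Theorem \ref{t-vol}. Note that the absorption $g$ is bounded from above only on average.

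\begin{pro}\label{p-key}
Let $M$ be complete and satisfy \eqref{test}. Let $h:\R\to[0,1]$ be Lipschitz, zero on $(-\infty,0]$ and positive on $(0,+\infty)$. Let $w\in\E$, $X\in L^{p'}_\loc(M\times[0,T])$ and $g\in L^1_\loc(M\times[0,T])$ satisfy
\[
\partial_tw\le\dv X-g\quad\text{in }M\times(0,T)\,,\qquad w(\cdot,0)\le0\,.
\]
Assume that, for some $K>0$,
\begin{equation}\label{struct}
g\ge0\,,\qquad X\cdot\nabla h(w)\ge0\,,\qquad|X|\le K\,g^{\frac1\sigma}\left(X\cdot\nabla h(w)\right)^{\frac1{\sigma'}}\qquad\text{in }\{w>0\}\,,
\end{equation}
and
\begin{equation}\label{mass}
\int_0^T\!\!\int_{B_R}g\,\chi_{\{w>0\}}\le K\,V(2R)\qquad\forall R\ge1\,.
\end{equation}
Then $w\le0$.
\end{pro}

If $w$ is bounded, one can take $h$ linear on the range of $w^+$, so it suffices to check \eqref{struct} with $\nabla w$ in place of $\nabla h(w)$.

The second criterion turns linear stochastic incompleteness into nonuniqueness for \eqref{heat}.

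\begin{pro}\label{p-prod}
Let $M_0$ be a Riemannian manifold and $W\in C(M_0)$, with $\sup W=0$. Suppose that for some $\eta<0<c$ the function $W$ is smooth in $\{W>\eta\}$ and satisfies there
\begin{equation}\label{lin}
\Delta W\ge c\,,\qquad|\nabla W|+\left|\nabla^2W(\nabla W,\nabla W)\right|\le C\,.
\end{equation}
Let $M=M_0\times\mathbb T^n$, $n\ge1$. Then there is a Lipschitz function $u_0\in\D$ for which \eqref{heat} has at least two bounded solutions, for every $T>0$.
\end{pro}

The last one is a version of the known Khas'minskii test, cf.\ \cite{PRS2,MV}.

\begin{lem}\label{khas}
Suppose that outside a compact subset of $M$ there is a smooth function $\Gamma$, tending to $+\infty$ at infinity, with $\nabla\Gamma\ne0$ and $\Delta_p\Gamma\le C$. Then $M$ is $p$-stochastically complete.
\end{lem}

\section{Proofs for local problems and their limits}\label{s-loc}

\begin{proof}[Proof of Lemma \ref{paste}]
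The claim is local, so it suffices to see that the maximum of two subsolutions is a subsolution. Let $H$ be a smooth nondecreasing approximation of the Heaviside function and $\varphi\ge0$ a test function. Test the inequality for $v_1$ with $\varphi H(v_1-v_2)$ and the one for $v_2$ with $\varphi(1-H(v_1-v_2))$, after mollifying in time in the parabolic case. In the sum, the term containing $H'$ can be dropped by \eqref{mono}. Passing to the limit in $H$ gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-ell}]
(i) Let $\zeta$ be a cut-off function. Testing with $u_k\zeta^p$ bounds $u_k$ in $W^{1,p}_\loc(M)$, so a subsequence converges in $L^p_\loc(M)$. Testing the difference of two equations with $(u_k-u_j)\zeta$ then gives
\[
\int_M\zeta\left(A(\nabla u_k)-A(\nabla u_j)\right)\cdot\nabla(u_k-u_j)\longrightarrow0\qquad\text{as }j,k\to\infty\,.
\]
By \eqref{mono}, together with H\"older's inequality if $p<2$, the gradients converge in $L^p_\loc$.

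(ii) Take a constant $K$ above the subsolution with $\psi(K)\ge\|f\|_\infty$, and solve \eqref{ell} in $E_k$ with boundary value $K$. The solutions lie between the subsolution and $K$, and (i) applies.

(iii) By comparison, $0\le\gamma_{k+1}\le\gamma_k\le K$ in $E_k$. By (i), $\gamma_k$ converges in $W^{1,p}_\loc(M)$ to a bounded solution $\gamma\ge0$ of $\Delta_p\gamma=\psi(\gamma)$. If $\gamma\not\equiv0$, then \eqref{wmp} holds with $W=\gamma$, $\eta=\frac12\sup\gamma$ and $c=\psi(\eta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-par}]
Let $u_k$ solve \eqref{par} in $E_k\times(0,+\infty)$ with boundary value $K(t)$. By comparison, $-K(t)\le u_{k+1}\le u_k\le K(t)$, and $u_k$ lies above every subsolution $v\le K(t)$. Let $\overline u_K:=\lim_ku_k$. The two tests used for Proposition \ref{p-ell}(i) show that $\{u_k\}$ is a Cauchy sequence in $\E$, so $\overline u_K$ is a solution. The construction of $\underline u_K$ is symmetric.

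For \eqref{bc} we repeat the argument of \cite{BC}. Let $p>2$, $f=0$ and $\lambda>1$. Both $v:=u_k-K$ and $\lambda v(\cdot,\lambda^{p-2}t)$ solve the equation with zero boundary values, and $|v|\le2K$. By comparison they differ by at most $2K(\lambda-1)$. Hence
\[
\left\|u_k(\cdot,\lambda^{p-2}t)-u_k(\cdot,t)\right\|_\infty\le4K(\lambda-1)\,.
\]
Now let $k\to\infty$ and then $\lambda\to1$.
\end{proof}

\section{Proofs of the global criteria}\label{s-glob}

\begin{proof}[Proof of Proposition \ref{p-key}]
For $j\ge1$, and for a constant $c_0>0$ to be chosen, we set
\[
\ell_j:=j+\log\left(e+V(2^{j+2})\right),\qquad\eps_j:=e^{-\ell_j}\,,\qquad\delta_j:=c_0\left(2^{j\sigma}/\ell_j\right)^{\frac1{\sigma-1}}.
\]
We have $\sum_j\delta_j=+\infty$. This is clear if $\ell_j\le2j$ infinitely often. Otherwise $\ell_j\le2\log(e+V(2^{j+2}))$ eventually, so that $C\delta_j$ dominates the part of the integral \eqref{test} over $[2^{j+2},2^{j+3}]$.

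Let $I_j:=[2^j,2^{j+1}]$. Let $d_j(r):=\sin\left(\pi(2^{-j}r-1)\right)$ in $I_j$ and $d_j:=0$ elsewhere. We fix $j_0\ge1$ and define, for $s\in[0,1]$ and $r\ge0$,
\[
Y(s,r):=s+\sum_{j\ge j_0}\delta_j\left[d_j(r)^{\sigma'}\,\frac{\log(1+s/\eps_j)}{2\ell_j}+2^{-j}\int_0^rd_j(\varrho)^{\sigma'-1}\,d\varrho\right].
\]
This is a $C^1$ function with $Y_s\ge1$, and $Y(s,r)=s$ for $r\le2^{j_0}$. Moreover $Y(0,r)\ge0$, and $Y(0,r)\to+\infty$ as $r\to+\infty$, because $2^{-j}\int_{I_j}d_j^{\sigma'-1}$ is a positive number independent of $j$. Since $\log(1+s/\eps_j)\le2\ell_j$, for $r\in I_j$ and $j\ge j_0$ we have
\[
|Y_r|\le(\pi\sigma'+1)\,2^{-j}\delta_j\,d_j^{\sigma'-1}\,,\qquad(s+\eps_j)\,Y_s\ge\frac{\delta_j\,d_j^{\sigma'}}{2\ell_j}\,.
\]
Now $(\sigma'-1)\sigma=\sigma'$ and $2^{-j\sigma}\delta_j^{\sigma-1}=c_0^{\sigma-1}/\ell_j$. Therefore, if $c_0$ is small enough in terms of $K$ and $\sigma$ only,
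\begin{equation}\label{eik}
K^\sigma|Y_r|^\sigma\le(s+\eps_j)\,Y_s\qquad\text{in }[0,1]\times I_j\,.
\end{equation}

Let $\Psi(\cdot,r)$ be the inverse of $Y(\cdot,r)$, extended by $0$ below $Y(0,r)$ and by $1$ above $Y(1,r)$. The function $\Theta(\tau,x):=\Psi(h(\tau),r(x))$ vanishes for $\tau\le0$, and also for large $r(x)$ since $h\le1$. It is Lipschitz, hence admissible in \eqref{chain}, and it equals $h(\tau)$ in $B_{2^{j_0}}$.

Let $S:=\Theta(w,x)$, so that $\{S>0\}\subset\{w>0\}$. Where $S\in\{0,1\}$ we have $\nabla S=0$ and $gS\ge0$ almost everywhere. Where $0<S<1$ we have $Y(S,r)=h(w)$, whence $Y_s\nabla S=\nabla h(w)-Y_r\nabla r$. There, by \eqref{struct} and Young's inequality,
\[
-X\cdot\nabla S\le\frac{|Y_r|\,|X|-X\cdot\nabla h(w)}{Y_s}\le\frac{K^\sigma|Y_r|^\sigma}{Y_s}\,g\,.
\]
The right-hand side vanishes in $B_{2^{j_0}}$, and by \eqref{eik} it is at most $(S+\eps_j)g$ where $r\in I_j$, $j\ge j_0$. Thus \eqref{chain} and \eqref{mass} give, for every $t$,
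\[
\int_{B_{2^{j_0}}}\int_0^{w^+(x,t)}h(\tau)\,d\tau\le\sum_{j\ge j_0}\eps_j\,K\,V(2^{j+2})\le K\sum_{j\ge j_0}e^{-j}\,.
\]
Letting $j_0\to\infty$ we obtain $w^+=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-prod}]
Let $z$ be the first coordinate of $\mathbb T^n$, and set
\[
q(z):=\max\{-1,\min\{1,2\cos z\}\}\,,\qquad u_0(z):=\int_0^z|q|^{\frac1{p-1}}\operatorname{sgn}q\,.
\]
Since $q(z+\pi)=-q(z)$, the function $u_0$ is $2\pi$-periodic. It is Lipschitz, it equals $z$ for $|z|\le1$, and $|\Delta_pu_0|=|q'|\le2$.

In $O:=\{W>\eta,\ |z|<1\}$ we consider $\varphi:=W-\kappa z^2\le0$, where $\kappa:=c/(8+8|p-2|)$, and $v_\eps:=z+\eps\varphi$ for small $\eps\neq0$ of either sign. Then $|\nabla v_\eps|^2=\eps^2|\nabla W|^2+(1-2\eps\kappa z)^2$ tends to $1$ uniformly as $\eps\to0$, and by \eqref{lin}
\[
\frac{\Delta_pv_\eps}{\eps\,|\nabla v_\eps|^{p-2}}=\Delta W-2\kappa+(p-2)\,\frac{\eps^2\,\nabla^2W(\nabla W,\nabla W)-2\kappa(1-2\eps\kappa z)^2}{|\nabla v_\eps|^2}\ge\frac{3c}4-C\eps^2\,.
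\]
We can thus fix $\eps>0$ such that $\Delta_pv_\eps\ge\eps c/2$ and $\Delta_pv_{-\eps}\le-\eps c/2$ in $O$. We define
\[
\underline v:=\max\left\{u_0-2t,\ v_\eps+\tfrac{\eps c}2t\right\},\qquad\overline v:=\min\left\{u_0+2t,\ v_{-\eps}-\tfrac{\eps c}2t\right\}
\]
in $O$, and $\underline v:=u_0-2t$, $\overline v:=u_0+2t$ elsewhere. In both formulas the second entry is selected exactly where $\varphi\ge-(2/\eps+c/2)\,t$. Choose $T_0>0$ with $(2/\eps+c/2)\,T_0<\min\{|\eta|,\kappa\}$. For $t\le T_0$, that set is closed in $M\times[0,T_0]$. By Lemma \ref{paste}, $\underline v$ is then a bounded subsolution and $\overline v$ a bounded supersolution to \eqref{heat} up to time $T_0$. For $K$ large, Proposition \ref{p-par} yields
\[
\overline u_K-\underline u_K\ge\underline v-\overline v\ge\eps\,(2\varphi+ct)\qquad\text{in }O\times(0,T_0)\,.
\]
As $\sup_O\varphi=0$, for each $t>0$ the right-hand side is positive on a nonempty open set.
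\end{proof}

\begin{proof}[Proof of Lemma \ref{khas}]
For $s_0$ large, let $H$ vanish on $(-\infty,s_0]$ and satisfy $H'(s)^{p-1}=\min\{1,(s-s_0)^+\}$. Then $\gamma:=H(\Gamma)$ extends by zero to a $C^1$ exhaustion function of $M$, and
\[
\Delta_p\gamma=H'(\Gamma)^{p-1}\Delta_p\Gamma+\chi_{\{s_0<\Gamma<s_0+1\}}|\nabla\Gamma|^p\le C\,.
\]
Suppose that \eqref{wmp} holds, and let $\eta<\eta'<\sup W$. The function $w:=(W-\eta'-\eps\gamma)^+$ has compact support in $\{W>\eta\}$. Testing $\Delta_pW-\Delta_p(\eps\gamma)\ge c-C\eps^{p-1}$ with it gives $(c-C\eps^{p-1})\int_Mw\le0$. Hence $W\le\eta'+\eps\gamma$ for all small $\eps>0$, so $W\le\eta'$, a contradiction.
\end{proof}

\section{Proofs of the main results}\label{s-main}

We first prove the two characterizations, then the volume criterion and the counterexamples, and finally Theorem \ref{t-ext}.

\begin{proof}[Proof of Theorem \ref{t-one}]
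(a)$\Rightarrow$(b) Consider the separable reflexive space
\[
\W:=\left\{v\in L^2(M):\ \nabla v\in L^p\right\},\qquad\|v\|_\W:=\|v\|_2+\|\nabla v\|_p\,.
\]
We claim that $C^\infty_c(M)$ is dense in $\W$. By truncation it is enough to approximate a bounded $v\in\W$. Let $v_k$ solve $\Delta_pv_k=v_k$ in $E_k$ with boundary values $v$, and let $v_k:=v$ outside $E_k$. By minimality of the energy, $\{v_k\}$ is bounded in $\W$. By comparison, $|v_k|\le\gamma_k$ in $E_k$, where $\gamma_k$ is given by Proposition \ref{p-ell}(iii) with $\psi(s)=s$ and $K>\|v\|_\infty$. Hence $v-v_k\to v$ weakly in $\W$. Since $v-v_k\in W^{1,p}_0(E_k)\cap L^\infty(E_k)$ lies in the closure of $C^\infty_c(M)$, which is weakly closed, the claim follows.

Assume now that $u_0\in L^2(M)\cap L^\infty(M)$, and let $u$ be a solution with $|u|\le K$. Given $\delta>0$, take $\gamma_k$ from Proposition \ref{p-ell}(iii) with $\psi(s)=\delta s/K$, so that $\Delta_p\gamma_k\le\delta$. Then $w_k:=u-\gamma_k-\delta t$ is nonpositive on $\partial E_k$ and $\partial_tw_k\le\dv(A(\nabla u)-A(\nabla\gamma_k))$. Testing with $w_k^+$ gives
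\[
\frac12\int_{E_k}w_k^+(\cdot,t)^2+\int_0^t\!\!\int_{\{w_k>0\}}\left(A(\nabla u)-A(\nabla\gamma_k)\right)\cdot(\nabla u-\nabla\gamma_k)\le\frac12\|u_0\|_2^2\,.
\]
The integrands are nonnegative, and along a subsequence $\gamma_k$ and $\nabla\gamma_k$ tend to zero almost everywhere. By Fatou's lemma, as $k\to\infty$ and then $\delta\to0$, we get $u^+\in L^p(0,T;\W)$. The same holds for $u^-$.

If $u,\tilde u$ are two bounded solutions, it follows that $w:=u-\tilde u\in L^p(0,T;\W)$ and $X:=A(\nabla u)-A(\nabla\tilde u)\in L^{p'}(M\times(0,T))$. By the density claim, $\partial_tw=\dv X$ holds in $L^{p'}(0,T;\W^*)$. The energy identity for the triple $\W\subset L^2(M)\subset\W^*$ (see \cite{Li}) yields $\frac12\|w(\cdot,t)\|_2^2=-\int_0^t\int_MX\cdot\nabla w\le0$.

Finally, let $u_0$ be as in (b), and let $v$ be the unique bounded solution with datum $u_0\chi_{\{|u_0|>\eps\}}\in L^2(M)$. If $u$ is a bounded solution with datum $u_0$, then $u-\eps\le v\le u+\eps$ by Proposition \ref{p-par}. So two such solutions differ by at most $2\eps$, for every $\eps>0$.

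\smallskip\noindent
(b)$\Rightarrow$(c) Take $u_0=0$.

\smallskip\noindent
(c)$\Rightarrow$(a) Suppose that \eqref{wmp} holds; we may assume $\sup W=0$. Let $u_0\in L^\infty(M)$ and $K>K_0:=\|u_0\|_\infty$. Choose $a>0$ with $a^{p-1}c\ge(K+K_0)/T$ and $a|\eta|>K+K_0$. By Lemma \ref{paste},
\[
v:=-K_0+\left(aW+(K+K_0)\,\tfrac tT\right)^+
\]
is a subsolution to \eqref{heat}, and its supremum is $K$. Hence the essential supremum of $\overline u_K$ is exactly $K$, and different values of $K$ give different solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-all}]
(e)$\Rightarrow$(d) and (f)$\Rightarrow$(d). Suppose that \eqref{wcp} holds. Adding a constant to $u$, we may assume $\sup(u-v)=0$, so that $\eta<0$. If $\delta>0$ is so small that $\delta<|\eta|$ and $\psi(v+\delta)-\psi(v)\le c$, then by Lemma \ref{paste} the function $\max\{v,u+\delta\}$ is a subsolution to \eqref{ell} with $f=\psi(v)-\Delta_pv$. If $\delta\le c$ and $\delta T<|\eta|$, then $\max\{v,u+\delta t\}$ is a subsolution to \eqref{par} with $f=-\Delta_pv$ and $u_0=v$. In both cases $v$ is a solution and the subsolution exceeds it on a nonempty open set. Propositions \ref{p-ell}(ii) and \ref{p-par} provide a second bounded solution.

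\smallskip\noindent
(d)$\Rightarrow$(e) Existence follows from Proposition \ref{p-ell}(ii). If $u,v$ are bounded solutions with $\sup(u-v)>0$, then $u,v\in\D$ and $\Delta_pu-\Delta_pv=\psi(u)-\psi(v)$. So \eqref{wcp} holds with $\eta=\frac12\sup(u-v)$ and some $c>0$.

\smallskip\noindent
(d)$\Rightarrow$(f) Let $v_0\in\D$ and $C_0:=\|\Delta_pv_0+f\|_\infty$. For $L\in\R$, let $v_k^L$ solve the equation in \eqref{par} in $E_k\times(0,+\infty)$, with initial datum $v_0$ and boundary values $v_0+Lt$. We claim that
\begin{equation}\label{forget}
v_k^L(\cdot,t)-v_k^{-L}(\cdot,t)\underset{k\to\infty}{\longrightarrow}0\quad\text{in }L^1_\loc(M)\qquad\forall L,t>0\,.
\end{equation}
The operator $y\mapsto-\Delta_py-f+L$, defined on the bounded functions $y\in v_0+W^{1,p}_0(E_k)$ with bounded $p$-Laplacian, is $m$-accretive in $L^\infty(E_k)$, by local solvability and comparison. Its exponential formula at $v_0$ converges to the gradient flow $v_k^L-Lt$. The error estimate of Crandall and Liggett \cite{CL} therefore reads
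\begin{equation}\label{cl}
\left\|v^L_k(\cdot,t)-y^L_{k,n}\right\|_{L^\infty(E_k)}\le\frac{2t\,(C_0+|L|)}{\sqrt n}\,,
\end{equation}
where $\tau:=t/n$, $y^L_{k,0}:=v_0$ and, for $1\le i\le n$,
\[
y^L_{k,i}-\tau\Delta_py^L_{k,i}=y^L_{k,i-1}+\tau f\quad\text{in }E_k\,,\qquad y^L_{k,i}=v_0+Li\tau\quad\text{on }\partial E_k\,.
\]
For fixed $n$ these functions are bounded uniformly in $k$, hence precompact in $W^{1,p}_\loc(M)$ by Proposition \ref{p-ell}(i). Any limit is a bounded solution to the same recursion on $M$. We have proved that (d) implies (e) for $\psi(s)=s/\tau$, so the limit is unique and independent of $L$. Letting $k\to\infty$ and then $n\to\infty$ in \eqref{cl} gives \eqref{forget}.

Now let $u,\tilde u$ be bounded solutions with the same datum $u_0\in\overline\D$. Given $\delta>0$, pick $v_0\in\D$ with $|u_0-v_0|\le\delta$, and $K$ with $|u-v_0|,|\tilde u-v_0|\le K$. Let $\theta>0$ and $L:=K/\theta$. By comparison, $v_k^L\ge v_0-C_0t$. Thus the solution $v_k^L(\cdot,t+\theta)+C_0\theta+\delta$ is not smaller than $u$ at $t=0$ and on $\partial E_k$, hence in all of $E_k\times(0,T)$. Symmetrically, $\tilde u(\cdot,t)\ge v_k^{-L}(\cdot,t+\theta)-C_0\theta-\delta$. By \eqref{forget} we obtain $u-\tilde u\le2C_0\theta+2\delta$. We let $\theta\to0$, then $\delta\to0$, and exchange $u$ and $\tilde u$.
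\end{proof}

\begin{proof}[Proof of Theorem \ref{t-vol}]
We will use the following identity. If $u\in\D$ and $a\ge0$ is a constant with $a\|u\|_\infty\le\frac12$, then $U:=u+\frac a2u^2$ satisfies $A(\nabla U)=(1+au)^{p-1}A(\nabla u)$, so that
\begin{equation}\label{convex}
\Delta_pU=(1+au)^{p-1}\Delta_pu+(p-1)\,a\,(1+au)^{p-2}|\nabla u|^p
\end{equation}
in the sense of distributions.

\smallskip\noindent
\emph{Uniqueness for $p>2$.} It is enough to prove that $u:=\overline u_K$ does not exceed $v:=\underline u_K$, for every $K>\|u_0\|_\infty$. Let
\[
a(t):=\eps\,t^{2/p}\,,\qquad U:=u+\tfrac12a(t)\,u^2\,,\qquad Z:=v-\tfrac12a(t)\,v^2\,,
\]
where $\eps>0$ is so small that $a(T)K\le\frac12$. By \eqref{bc}, $u(\cdot,t)\in\D$ for almost every $t$, and \eqref{convex} gives
\begin{align*}
\partial_tU-\Delta_pU&=\left[(1+au)-(1+au)^{p-1}\right]\partial_tu+\tfrac12a'u^2-(p-1)\,a\,(1+au)^{p-2}|\nabla u|^p\\
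&\le C\,\frac at-c\,a\,|\nabla U|^p\,,
\end{align*}
with $c,C$ depending only on $p$ and $K$. The same estimate holds for $-Z$. We set
\[
w:=U-Z-La(t)\,,\qquad X:=A(\nabla U)-A(\nabla Z)\,,\qquad G:=|\nabla U|+|\nabla Z|\,.
\]
Since $a'=2a/(pt)$, for a large $L$ depending only on $p$ and $K$ we obtain
\[
\partial_tw\le\dv X-g\,,\qquad g:=c\,a(t)\left(\frac1t+G^p\right).
\]
The function $w\in\E$ is bounded and vanishes at $t=0$. By Young's inequality $t^{-1}+G^p\ge t^{-2/p}G^{p-2}$, that is,
\[
g\ge c\,\eps\,G^{p-2}\,.
\]
So \eqref{coco} yields $|X|^2\le C\eps^{-1}g\,X\cdot\nabla w$, which is \eqref{struct} with $\sigma=2$. Next, testing the equations with $u\zeta_R^p$ and $v\zeta_R^p$ gives $\int_0^T\int_{B_R}G^p\le CV(2R)$ for $R\ge1$. As $a(t)/t$ is integrable, \eqref{mass} holds as well. By Proposition \ref{p-key} we have $w\le0$, whence $u-v\le La(t)$. It remains to let $\eps\to0$.

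\smallskip\noindent
\emph{Uniqueness for $p\le2$.} The case $p=2$ is Grigor'yan's theorem \cite{G1,G2}. Let $p<2$, let $u,v$ be arbitrary solutions with the same datum, and set $y:=u-v$ and $X_0:=A(\nabla u)-A(\nabla v)$. We test $\partial_ty=\dv X_0$ with $y^+\zeta_R^s$, where $s:=2p/(2-p)$ and $R\ge1$. By \eqref{coco}, Young's inequality and the identity $s-p=sp/2$,
\[
\int_My^+(\cdot,t)^2\,\zeta_R^s\le C\int_0^t\!\!\int_M(y^+)^p\,\zeta_R^{s-p}\le C\int_0^t\!\!\int_M(y^+)^2\,\zeta_R^s+C\,V(2R)\,.
\]
Gronwall's lemma then shows that $\int_0^T\int_{B_R}y^+\le CV(2R)$. Given $\eps>0$, we choose
\[
w:=e^{-t}y-\eps\,,\qquad X:=e^{-t}X_0\,,\qquad g:=w+\eps\,,\qquad h(\tau):=1-\left(1+\tfrac{\tau^+}\eps\right)^{-\frac{2-p}{p-1}}.
\]
Then $\partial_tw=\dv X-g$, and \eqref{mass} holds. In $\{w>0\}$ we have $h'(w)=c_\eps\,g^{-1/(p-1)}$ with $c_\eps>0$, so by \eqref{coco}
\[
g^{\frac1p}\left(X\cdot\nabla h(w)\right)^{\frac1{p'}}=\left(c_\eps\,X\cdot\nabla w\right)^{\frac1{p'}}\ge c\,|X|\,.
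\]
Proposition \ref{p-key} gives $u-v\le\eps e^t$ for every $\eps>0$, and we conclude by symmetry.

\smallskip\noindent
\emph{Validity of (d).} Suppose that \eqref{wcp} holds, with constant $c_1$ and $\sup(u-v)=0$. Let $a>0$ be a small constant, and define $U,Z,X,G$ from $u,v,a$ as above. By \eqref{convex},
\[
\dv X\ge\Delta_pu-\Delta_pv-Ca+c\,a\,G^p\,,
\]
with $c,C$ independent of $a$. The bounded function $w:=U-Z-\sup(U-Z)+at$ is nonpositive at $t=0$ and satisfies $\partial_tw\le\dv X-g$ in $M\times(0,1)$, where
\[
g:=\Delta_pu-\Delta_pv-(C+1)\,a+c\,a\,G^p\,.
\]
Since $\sup(U-Z)\ge0$, for small $a$ we have $u-v>\eta$ in $\{w>0\}$, and $g\ge c_1/2+c\,a\,G^p$ there. Hence \eqref{struct} follows from the first inequality in \eqref{coco} if $p>2$, and from the second if $p\le2$. Testing $\Delta_pu$ and $\Delta_pv$ with $u\zeta_R^p$ and $v\zeta_R^p$ gives \eqref{mass}. By Proposition \ref{p-key} we get $w\le0$, which is absurd because $\sup w(\cdot,t)=at$. So (d) holds, and Theorem \ref{t-all} gives (e) and (f).
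\end{proof}

\begin{proof}[Proof of Theorem \ref{t-sharp}]
If $p>2$ we first replace $\Lambda(r)$ by $\min\{\Lambda(r),r^p\}$, which preserves \eqref{conv}. For $\rho\in\R$ we set
\[
m(\rho):=\int_1^{+\infty}\frac1{1+\rho^2/s^2}\left(\frac s{\Lambda(s)}\right)^{\frac1{\sigma-1}}\frac{ds}s\,.
\]
By \eqref{conv}, $m$ is smooth, positive, bounded and integrable, and $|m'(\rho)|\le2m(\rho)/|\rho|$. Restricting the integral to $[R/2,R]$, we find
\begin{equation}\label{mlow}
m(\rho)^{1-\sigma}\le\frac5{\log2}\cdot\frac{2\Lambda(R)}R\le\frac{15\,\Lambda(R)}R\qquad\text{for }R\ge2\,,\ |\rho|\le R\,.
\end{equation}
Let $F(\rho):=\frac1{30}\int_0^\rho m^{1-\sigma}$. Let $M_0:=\R\times\mathbb T^1$, with the complete metric $d\rho^2+e^{2F(\rho)}d\theta^2$, and $M:=M_0\times\mathbb T^{N-2}$. By \eqref{mlow}, balls centered on $\{\rho=0\}$ satisfy $V(R)\le CR\,e^{\Lambda(R)/2}$. This is at most $e^{\Lambda(R)}$ for large $R$, because \eqref{conv} and monotonicity force $\Lambda(R)/R\to+\infty$.

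The function $W(\rho):=-\int_\rho^{+\infty}m$ is increasing, has supremum $0$ and satisfies
\[
\Delta_\sigma W=\left(m^{\sigma-1}\right)'+F'm^{\sigma-1}=\tfrac1{30}+O(1/\rho)\qquad\text{as }\rho\to+\infty\,.
\]
If $p\le2$, then $\sigma=p$ and $M$ is not $p$-stochastically complete, so Theorem \ref{t-one} gives nonuniqueness for $u_0=0$. If $p>2$, then $\sigma=2$ and $W$ satisfies \eqref{lin} for large $\rho$, so Proposition \ref{p-prod} gives nonuniqueness. In this case \eqref{mlow} also yields $0<F'(\rho)\le\frac12|\rho|^{p-1}$ for $|\rho|\ge2$. Hence
\[
\Delta_p\log|\rho|=(1-p)|\rho|^{-p}+F'(\rho)\,|\rho|^{1-p}\operatorname{sgn}\rho\le\tfrac12\,,
\]
and $M$ is $p$-stochastically complete by Lemma \ref{khas}.
\end{proof}

For $p<2$ the counterexample needs one more ingredient. Let $D$ denote Euclidean differentiation in the $(x,y)$-plane. Given $q>1$ and a function $b=b(x)$, we set, where $D\varphi\ne0$,
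\[
\mathcal N_q\varphi:=\varphi_{xx}+\varphi_{yy}+(q-2)\,\frac{D^2\varphi(D\varphi,D\varphi)}{|D\varphi|^2}+b(x)\,\varphi_x+\varphi_y\,.
\]
The next lemma says that, for a suitable $b$, the effective drifts of $\mathcal N_2$ and $\mathcal N_p$ point to opposite sides of a line.

\begin{lem}\label{cell}
Let $1<p<2$. There exist $\alpha\in\R$, $\tau>0$ and smooth $2\pi$-periodic functions $b,\beta_2,\beta_p$ such that $\varphi_q:=\alpha x-y+\beta_q(x)$, for $q\in\{2,p\}$, satisfy
\[
\mathcal N_2\varphi_2\ge\tau\qquad\text{and}\qquad\mathcal N_p\varphi_p\le-\tau\qquad\text{in }\R^2\,.
\]
\end{lem}

\begin{proof}
Let $b:=1+\eps\cos x$. For $\varphi=\int_0^xa-y$, with $a=a(x)$, the equation $\mathcal N_q\varphi=\mu$ reads
\begin{equation}\label{ode}
\left(1+(q-2)\frac{a^2}{1+a^2}\right)a'+(1+\eps\cos x)\,a-1=\mu\,.
\end{equation}
For $\eps=\mu=0$ it is solved by $a=1$. The linearization there is $\frac q2\frac d{dx}+1$, an isomorphism from periodic $C^1$ functions onto periodic continuous functions. By the implicit function theorem, for small constants $\eps,\mu$ there is a periodic solution $a_q^{\eps,\mu}$, smooth in $x$ and depending smoothly on $(\eps,\mu)$. Differentiating in $\eps$ gives
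\[
a_q^{\eps,0}=1-\eps\,\frac{4\cos x+2q\sin x}{4+q^2}+O(\eps^2)\,.
\]
Let $\langle\cdot\rangle$ be the mean over a period. The first term in \eqref{ode} is an exact derivative, so
\[
\langle a_q^{\eps,0}\rangle=1-\eps\,\langle a_q^{\eps,0}\cos x\rangle=1+\frac{2\eps^2}{4+q^2}+O(\eps^3)\,.
\]
Since $p<2$, we can fix first $\eps\in(0,1)$ and then $\mu<0$ so close to zero that
\[
\delta:=\langle a_p^{\eps,\mu}\rangle-\langle a_2^{\eps,0}\rangle>0\,.
\]
Let $\varphi_p$ correspond to $a=a_p^{\eps,\mu}$ and $\varphi_2$ to $a=a_2^{\eps,0}+\delta$. These two choices of $a$ have the same mean $\alpha$, so $\varphi_p$ and $\varphi_2$ have the required form. Finally, $\mathcal N_p\varphi_p=\mu<0$ and $\mathcal N_2\varphi_2=\delta b\ge\delta(1-\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-counter}]
For $p>2$ apply Theorem \ref{t-sharp} with $\Lambda(r)=r^p$. Let $p<2$. With the notation of Lemma \ref{cell}, we set
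\[
\rho:=\alpha x-y\,,\qquad F:=y+\int_0^xb\,.
\]
Let $\omega=\omega(\rho)$ be smooth and positive, equal to $1$ for $\rho\le0$ and to $1/\rho$ for $\rho\ge1$. We endow $M_0:=\R^2\times\mathbb T^1$ with the metric
\[
\omega^2\left(dx^2+dy^2\right)+e^{2F}d\theta^2\,,
\]
which is complete because $\omega\ge c/(1+|x|+|y|)$, and we let $M:=M_0\times\mathbb T^{N-3}$. For a function $\varphi(x,y)$ with $D\varphi\ne0$,
\begin{equation}\label{form}
\Delta_q\varphi=\omega^{-q}\,|D\varphi|^{q-2}\left[\mathcal N_q\varphi+(2-q)\,D\log\omega\cdot D\varphi\right].
\end{equation}

\smallskip\noindent
\emph{Nonuniqueness.} Let $W:=-1/\max\{\varphi_2,1\}$, so that $\sup W=0$. The functions $\varphi_2-\rho$, $D\varphi_2$ and $D^2\varphi_2$ are bounded. Hence, where $\varphi_2$ is large, \eqref{form} gives
\[
\Delta W=\rho^2\left(\frac{\mathcal N_2\varphi_2}{\varphi_2^2}-\frac{2|D\varphi_2|^2}{\varphi_2^3}\right)\ge\frac\tau2\,.
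\]
In the same region, $|\nabla W|^2=\rho^2\varphi_2^{-4}|D\varphi_2|^2$ and its Euclidean gradient are $O(\rho^{-2})$. Therefore
\[
2\,\nabla^2W(\nabla W,\nabla W)=\rho^2\,DW\cdot D|\nabla W|^2=O(\rho^{-2})\,.
\]
Thus \eqref{lin} holds for $\eta$ close to $0$, and Proposition \ref{p-prod} provides $u_0$.

\smallskip\noindent
\emph{$p$-stochastic completeness.} Let $\zeta$ be a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,+\infty)$. For $L$ large and $\vartheta>0$ small, we define
\[
\Gamma:=\sqrt{1+\rho^2}+\vartheta\sqrt{1+x^2}+\beta_p(x)\,\zeta(\rho/L)\,.
\]
This function tends to $+\infty$ at the infinity of $M$, and $D\Gamma$, $D^2\Gamma$ are bounded. For $\rho\ge L$ we have $\Gamma_y\le-\frac12$, provided $L$ is large. For $\rho\le L$ we have
\[
\Gamma_y=-\frac\rho{\sqrt{1+\rho^2}}\,,\qquad\Gamma_x+\alpha\,\Gamma_y=\frac{\vartheta x}{\sqrt{1+x^2}}\,.
\]
So $|D\Gamma|$ is bounded away from zero outside a compact set.

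For $\rho\ge2L$, the first and second derivatives of $\Gamma-\varphi_p=\sqrt{1+\rho^2}-\rho+\vartheta\sqrt{1+x^2}$ are $O(\vartheta+\rho^{-2})$. Since $|D\varphi_p|\ge1$ and $D\log\omega=O(1/\rho)$, the bracket in \eqref{form}, for $q=p$ and $\varphi=\Gamma$, is at most $-\tau+C(\vartheta+1/\rho)$. We can thus fix $\vartheta$ and $\rho_0$ so that $\Delta_p\Gamma\le0$ in $\{\rho\ge\rho_0\}$. In $\{\rho\le\rho_0\}$ both $1/\omega$ and $D\log\omega$ are bounded, so by \eqref{form} $\Delta_p\Gamma$ is bounded there outside a compact set. Lemma \ref{khas} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-ext}]
Let $M$ be $p$-stochastically complete and let $u$ be as in \eqref{ext}. Take $\gamma_k$ from Proposition \ref{p-ell}(iii), with $\psi(s)=\lambda|s|^{p-2}s$ and $K>\sup u$. Let $0\le\zeta\le1$ be smooth, zero near $\overline\Omega$ and equal to $1$ outside a given precompact neighborhood of $\overline\Omega$. We set $X_k:=A(\nabla u)-A(\nabla\gamma_k)$ and test with $\zeta(u-\gamma_k)^+$. For large $k$,
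\[
\int_{E_k\cap\{u>\gamma_k\}}\zeta\left[X_k\cdot\nabla(u-\gamma_k)+\lambda\big(u^{p-1}-\gamma_k^{p-1}\big)(u-\gamma_k)\right]\le K\int_M|X_k|\,|\nabla\zeta|\le C\,.
\]
By Fatou's lemma, $\int_M\zeta\,(|\nabla u|^p+\lambda u^p)<+\infty$.

Let $v$ be as in the statement and $\delta>0$. The function $w:=(u-v-\delta)^+$ vanishes near $\partial\Omega$. Testing with $w\zeta_R$ gives, for large $R$,
\[
\lambda\int_{M\setminus\Omega}\left(u^{p-1}-v^{p-1}\right)w\,\zeta_R\le\frac1R\int_{B_{2R}\setminus B_R}u\left(|\nabla u|^{p-1}+|\nabla v|^{p-1}\right).
\]
By the integrability just proved, the right-hand side tends to zero as $R\to+\infty$. So $w=0$ for every $\delta>0$, that is, $u\le v$.

Conversely, suppose that \eqref{wmp} holds with $\sup W=0$. For small $\delta>0$, Lemma \ref{paste} shows that $u:=(W+\delta)^+\not\equiv0$ satisfies $\Delta_pu\ge\lambda u^{p-1}$ in the whole of $M$. If $u$ were of class $W^{1,p}$ outside a compact set, testing with $u\zeta_R$ and letting $R\to+\infty$ would give $u\equiv0$.
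\end{proof}

\end{document}
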